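\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Sharp stability in Godbersen's inequality and its generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Godbersen's inequality $V(K[k],-K[n-k])\le\binom nk\vol(K)$ was recently proved, and simplices were shown to be its only extremizers. We prove a stability version for every $k$. If $K$ is within a factor $1-\delta$ of equality, then $K$ fills all but a fraction $60n^2\delta$ of a simplex, and for small $\delta$ its Banach--Mazur distance to the simplex is $1+O((n^4\delta)^{1/m})$, where $m=\min(k,n-k)$. Both exponents of $\delta$ are optimal, and we find the optimal constants as $\delta\to0$. The same results are proved for the higher-order Godbersen inequalities. As a consequence, the Rogers--Shephard inequality is stable in volume with a constant of order $n\log n$.
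\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge2$, $\mathcal K^n$ is the family of nonempty compact convex subsets of $\R^n$, and a convex body is a member of $\mathcal K^n$ with interior points. Mixed volume is denoted by $V_n$, and $K[j]$ stands for $j$ repetitions of $K$.

The following statement, conjectured by Godbersen \cite{G} in 1938, is now a theorem.

\begin{thm}[\cite{KM,FPS,FKMW}]
Every convex body $K\subset\R^n$ satisfies
\begin{equation}\label{eq:god}
V_n(K[k],-K[n-k])\le\binom nk\vol_n(K),\qquad 1\le k\le n-1,
\end{equation}
and for each $k$ the bodies attaining equality are exactly the simplices.
\end{thm}

The inequality, and the equality case for polytopes, are due to Kotrbat\'y and Mouamine \cite{KM}. The general equality case was settled by Friedland, Putterman and Szusterman \cite{FPS}, and independently by Fry\v s, Kotrbat\'y, Mouamine and Wang \cite{FKMW}. Both proofs of the equality case are qualitative. Here we determine how far from a simplex a body can be if it nearly attains equality. We use two measures of distance:
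\[
d(K)=\inf\{d\ge1: S\subset K\subset x+dS\},\qquad
v(K)=\min_{S\supset K}\Big(1-\frac{\vol_n(K)}{\vol_n(S)}\Big),
\]
where $S$ ranges over $n$-simplices and $x$ over $\R^n$. The first is the Banach--Mazur distance to the simplex.

\begin{thm}\label{thm:classical}
Let $1\le k\le n-1$ and $m=\min(k,n-k)$. Suppose that the convex body $K\subset \R^n$ satisfies $V_n(K[k],-K[n-k])\ge(1-\delta)\binom nk\vol_n(K)$, and put $\gamma=(60n^4\delta)^{1/m}$. Then
\[
v(K)\le60n^2\delta,\qquad\text{and}\qquad d(K)\le1+6\gamma\quad\text{if }\gamma\le\tfrac16 .
\]
As $\delta\to0$, the largest possible value of $v(K)$ is asymptotic to $(n-1)\delta$. For $2\le k\le n-2$, the largest possible value of $d(K)-1$ is asymptotic to $(n\delta/m)^{1/m}$ if $k\ne n/2$, and to $\delta^{1/m}$ if $k=n/2$.
\end{thm}

Note that $6\gamma\le C\delta^{1/m}$ with an absolute constant $C$ as soon as $m\ge\log n$.

Theorem \ref{thm:classical} is the first-order case of a more general result. Let $\imath_1,\dots,\imath_p:\R^n\to\R^{pn}$ be the block embeddings and $\Delta_p=\imath_1+\dots+\imath_p$ the diagonal one. By a \emph{composition} we mean a tuple $b=(b_0,\dots,b_p)$, $p\ge1$, of nonnegative integers with sum $n$. We write $\binom nb$ for the multinomial coefficient, set $a_l=n-b_l$, and define
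\[
\rho_b(K)=\binom nb^{-1}\frac{(pn)!}{(n!)^p}\cdot
\frac{V_{pn}(-\Delta_pK[a_0],\imath_1K[a_1],\dots,\imath_pK[a_p])}{\vol_n(K)^p}.
\]
The higher-order Godbersen inequality, conjectured by Schneider \cite{S00} and Kotrbat\'y \cite{K}, states that $\rho_b(K)\le1$. For $p=1$ this is \eqref{eq:god}. It follows by the method of \cite{KM}, and its equality cases were found in \cite{FPS,FKMW}. Zero entries of $b$ can be deleted without changing $\rho_b$, and $\rho_b\equiv1$ if some entry equals $n$. So in the next two theorems we assume that all $b_l\ge1$, and we put
\[
m=\min_l a_l,\qquad \nu=\#\{l:a_l=m\}.
\]
Observe that $p\le m\le n-1$.

\begin{thm}\label{thm:explicit}
Let $K\subset\R^n$ be a convex body with $\rho_b(K)\ge1-\delta$. Then:
\begin{enumerate}
\item[(i)] $v(K)\le56n^2\delta$.
\item[(ii)] If $\gamma=(60n^4\delta)^{1/m}\le\frac16$ and $T$ is a simplex of least volume containing $K$, then $K$ contains a translate of $(1-3\gamma)T$. In particular, $d(K)\le1+6\gamma$.
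\end{enumerate}
\end{thm}

\begin{thm}\label{thm:sharp}
Fix $n$ and $b$. As $\delta\to0$, with suprema over all convex bodies satisfying $\rho_b(K)\ge1-\delta$,
\begin{enumerate}
\item[(i)] $\displaystyle\sup d(K)=1+(1+o(1))\Big(\frac{n\delta}{\nu m}\Big)^{1/m}$, provided $m\ge2$;
\item[(ii)] $\displaystyle\sup v(K)=(1+o(1))\,\frac{n-1}{p}\,\delta$.
\end{enumerate}
\end{thm}

The asymptotic extremizers are a simplex with one vertex cut off in (i), and a simplex with a flat pyramid attached to one facet in (ii). The case $m=1$ of (i), which is \eqref{eq:god} with $k\in\{1,n-1\}$, is covered by earlier work recalled below. We do not claim that the powers of $n$ in the non-asymptotic Theorem \ref{thm:explicit} are optimal.

\begin{cor}\label{cor:RS}
If a convex body $K\subset\R^n$ satisfies $\vol_n(K-K)\ge(1-\eps)\binom{2n}n\vol_n(K)$, then $v(K)\le224\,n(2+\log_2n)\,\eps$. No constant smaller than $n-1$ can replace $224\,n(2+\log_2n)$.
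\end{cor}

The proofs run as follows. A monotonicity argument transfers near-equality from $b$ to a random composition with smaller entries, and iterating it we reach a composition with an entry equal to $1$. By a theorem of McMullen, this entry yields an auxiliary convex set $Z$ for which $V_n(-Z,K[n-1])$ is almost $nV_n(Z,K[n-1])$. From $Z$ we construct a simplex $T\supset K$ of almost the same volume as $K$. Once the volumes are this close, an exact formula for the effect of cutting a corner off $T$ shows that $K$ reaches far into every corner. For the sharp constant in $d(K)$, we fill in the corners of $K$ and apply Godbersen's inequality to the enlarged body. For the sharp constant in $v(K)$, we compute a first variation at the simplex.

Section \ref{sec:prelim} collects background material. The two parts of Theorem \ref{thm:explicit} are proved in \S\ref{sec:volume} and \S\ref{sec:BM}, and those of Theorem \ref{thm:sharp} in \S\ref{sec:sharpBM} and \S\ref{sec:sharpvol}.

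\subsection*{Related work}
For $k=1$, stability in \eqref{eq:god} reduces to stability of the Minkowski measure of symmetry. This was studied by B\"or\"oczky \cite{B} and Schneider \cite{S09}, among others, and the sharp linear term was found by Bakaev and Yehudayoff \cite{BY} and by Brandenberg, Gonz\'alez Merino and Grundbacher \cite{BGG}. Their results give $d(K)\le1+n\delta+O((n\delta)^2)$ for $k=1$. We know of no earlier stability estimate for $2\le k\le n-2$.

Stability of the Rogers--Shephard inequality in Banach--Mazur distance was proved in \cite{B} and improved in \cite{BGG}, where the constant is $\binom{2n}n/n$. Corollary \ref{cor:RS} shows that for the volume distance the constant is almost linear in $n$.

We borrow the lifting to a product space from \cite{KM}. Lemma \ref{lem:split} extends an inequality of \cite[\S5]{FPS}, where the two compositions coincide, and the plan of propagating equality to a composition with an entry $1$ also comes from that paper. The first step in the proof of Proposition \ref{prop:Z}, which circumscribes a simplex about a very asymmetric set, is in the spirit of \cite{BY}.

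\section{Preliminaries}\label{sec:prelim}

Standard facts about mixed volumes are taken from \cite{S14}. We use the normalization
\[
\langle K_1\cdots K_N\rangle=N!\,V_N(K_1,\dots,K_N),\qquad |K|=\langle K^n\rangle=n!\vol_n(K),
\]
in which exponents denote repetition. The bracket is multilinear, increasing and translation invariant, and it vanishes if a set is repeated more often than its dimension.

Suppose that $0\to\Z^j\xrightarrow{\alpha}\Z^N\xrightarrow{\pi}\Z^{N-j}\to0$ is exact. After a unimodular change of coordinates, the projection formula \cite[Theorem 5.3.1]{S14} reads
\begin{equation}\label{eq:proj}
\langle\alpha L_1\cdots\alpha L_j\,M_1\cdots M_{N-j}\rangle=\langle L_1\cdots L_j\rangle\,\langle\pi M_1\cdots\pi M_{N-j}\rangle .
\end{equation}
If $A$ is an injective linear map, then $\phi(L)=\langle(AL)^jM_1\cdots M_{N-j}\rangle$ is a valuation. In particular, if a hyperplane $H$ meets $L$ and bounds the closed half-spaces $H^\pm$, then
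\begin{equation}\label{eq:val}
\phi(L)-\phi(L\cap H^+)=\phi(L\cap H^-)-\phi(L\cap H).
\end{equation}
We also need two known results.

\begin{thm}[McMullen \cite{M}; see also \cite{CHS}]\label{thm:mcm}
Let $\phi:\mathcal K^n\to\R$ be a continuous, translation invariant valuation which is increasing under inclusion and homogeneous of degree $n-1$. Then $\phi(L)=\langle Z\,L^{n-1}\rangle$ for some $Z\in\mathcal K^n$.
\end{thm}

\begin{thm}[Klee \cite{Kl}]\label{thm:klee}
If $T$ is a simplex of least volume containing the convex body $K$, then the centroid of each facet of $T$ lies in $K$.
\end{thm}

For a composition $b$ and $L_0,\dots,L_p\in\mathcal K^n$, put
\[
W_b(L_0,\dots,L_p)=\binom nb^{-1}\big\langle(-\Delta_pL_0)^{a_0}(\imath_1L_1)^{a_1}\cdots(\imath_pL_p)^{a_p}\big\rangle
\]
and $W_b(K)=W_b(K,\dots,K)$, so that $\rho_b(K)=W_b(K)/|K|^p$. The quantity $W_b$ is unchanged when one volume-preserving affine map is applied to all the $L_l$, and $\rho_b$ is affine invariant.

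Index the blocks of $\R^{(p+1)n}$ by $0,\dots,p$, and let $\pi(x^0,\dots,x^p)=(x^1-x^0,\dots,x^p-x^0)$ be the quotient by the diagonal. Then
\begin{equation}\label{eq:gen}
\vol_{pn}\big(\pi(t_0L_0\times\dots\times t_pL_p)\big)=\sum_b\binom nbW_b(L_0,\dots,L_p)\prod_l\frac{t_l^{a_l}}{a_l!}
\end{equation}
for $t_l\ge 0$, and \eqref{eq:proj} gives
\begin{equation}\label{eq:lift}
\Big\langle(\Delta_{p+1}M)^n\prod_{l=0}^p(\imath_lL_l)^{a_l}\Big\rangle=\binom nb|M|\,W_b(L_0,\dots,L_p).
\end{equation}
In particular, $\rho_b$ does not depend on the order of the entries of $b$.

Next, let $c_1,\dots,c_q\ge0$ be integers with sum $j\le n$. Replace $\Delta_qK$ by the larger set $\imath_1K+\dots+\imath_qK$ and expand. Only the terms in which every $\imath_iK$ occurs $n$ times survive, so
\begin{equation}\label{eq:KM}
\Big\langle(\Delta_qK)^j\prod_{i=1}^q(\imath_iK)^{n-c_i}\Big\rangle\le\binom j{c_1,\dots,c_q}|K|^q .
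\end{equation}
Combined with \eqref{eq:lift}, the case $j=n$ is the proof of $\rho_b\le1$ from \cite{KM,FPS,FKMW}.

A set $L\in\mathcal K^n$ contained in $\R^n_+$ is \emph{anti-blocking} if $x\in L$ and $0\le y\le x$ imply $y\in L$. The following decomposition is known from \cite{ASS} for $p=1$ and from \cite{K} in general; we include the short proof.

\begin{lem}\label{lem:anti}
Let $L_0,\dots,L_p$ be anti-blocking, and let $(I_0,\dots,I_p)$ be a uniformly random partition of $\{1,\dots,n\}$ with $\#I_l=b_l$. Then
\[
W_b(L_0,\dots,L_p)=\E\prod_l|L_l\cap\R^{I_l^c}|,
\]
where each normalized volume is taken in the corresponding coordinate subspace.
\end{lem}

\begin{proof}
Each fiber of $\pi$ contains exactly one tuple with $\min_lx^l_i=0$ for all $i$. The fiber meets $\prod_l t_lL_l$ if and only if this tuple lies in $\prod_l t_lL_l$. These tuples fill the orthants $\prod_l\R_+^{I_l^c}$, where $(I_l)$ runs over all ordered partitions, and $\pi$ is unimodular on each orthant. Now compare coefficients in \eqref{eq:gen}.
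\end{proof}

\section{Proof of the volume estimate}\label{sec:volume}

In this section $|K|=1$. We first show how near-equality passes from one composition to another.

\begin{lem}\label{lem:split}
Let $b=(b_0,\dots,b_p)$ and $c=(c_0,\dots,c_q)$ be compositions. Fix a partition $(J_0,\dots,J_q)$ of $\{1,\dots,n\}$ with $\#J_i=c_i$. Let $I$ be a uniformly random subset of size $b_0$, and put $x_i=\#(I\cap J_i)$. Then
\[
\rho_b(K)\,\rho_c(K)\le\E\,\rho_{(x_0,\dots,x_q,b_1,\dots,b_p)}(K).
\]
\end{lem}

\begin{proof}
Let $\imath_0,\dots,\imath_q,\jmath_1,\dots,\jmath_p$ be the block embeddings into $\R^{(q+1+p)n}$, and put $D=\sum_i\imath_i$ and $\Delta=D+\sum_l\jmath_l$. Consider
\[
X=\Big\langle(\Delta K)^n(DK)^{n-b_0}\prod_{l=1}^p(\jmath_lK)^{n-b_l}\prod_{i=0}^q(\imath_iK)^{n-c_i}\Big\rangle .
\]
The sets $\Delta K$, $DK$ and $\jmath_lK$ occupy $(p+1)n$ places. They lie in the image of $\alpha(y^0,\dots,y^p)=Dy^0+\sum_l\jmath_ly^l$, and the quotient by this image is the quotient of the first $q+1$ blocks by their diagonal. So \eqref{eq:proj} and \eqref{eq:lift} give $X=\binom nb\rho_b\binom nc\rho_c$.

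On the other hand, $DK\subset\sum_i\imath_iK$. Expanding and using \eqref{eq:lift} again, we get
\[
X\le\sum_x\binom{n-b_0}{c-x}\binom nb\binom{b_0}x\rho_{(x,b_1,\dots,b_p)},
\]
where $x$ runs over the tuples with $0\le x_i\le c_i$ and $\sum x_i=b_0$. Finally,
$\binom{n-b_0}{c-x}\binom{b_0}x/\binom nc=\prod_i\binom{c_i}{x_i}/\binom n{b_0}$ is the probability of $x$.
\end{proof}

For $0\le x\le n$, let $F(x)\le1$ be the supremum of $\rho_c(K)$ over all compositions $c$, of any length, having an entry equal to $x$.

\begin{lem}\label{lem:one}
If $\rho_b(K)\ge1-\delta$ and $\kappa=\min_lb_l\ge1$, then
\[
1-F(1)\le\frac{4n(3+\log_2\kappa)}\kappa\,\delta .
\]
\end{lem}

\begin{proof}
We may assume that $b_0=\kappa$; note that $\kappa\le n/2$. Let $X_r$ be the size of the intersection of $r$ independent uniformly random $\kappa$-subsets of $\{1,\dots,n\}$. We have $F(X_1)\ge\rho_b$, and Lemma \ref{lem:split} gives $\E F(X_{r+1})\ge\rho_b\,\E F(X_r)$. Hence $\E F(X_r)\ge1-r\delta$, and so
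\[
\mathbb P(X_r=1)\,(1-F(1))\le r\delta .
\]
Put $\mu_r=\E X_r=n(\kappa/n)^r$. Since
$\E X_r(X_r-1)=n(n-1)\big(\tfrac{\kappa(\kappa-1)}{n(n-1)}\big)^r\le\mu_r^2$,
we have $\mathbb P(X_r=1)\ge\mu_r-\mu_r^2$. Take the least $r$ with $\mu_r\le\frac12$. Then $\mu_r>\kappa/(2n)$, so $\mathbb P(X_r=1)\ge\kappa/(4n)$. Also $\frac12<\mu_{r-1}\le\kappa2^{2-r}$, so $r<3+\log_2\kappa$.
\end{proof}

The next proposition produces the simplex.

\begin{prop}\label{prop:Z}
Let $\eps>0$. If some $Z\in\mathcal K^n$ satisfies $\langle(-Z)K^{n-1}\rangle>(n-\eps)\langle ZK^{n-1}\rangle$, then $v(K)\le7\eps$.
\end{prop}

\begin{proof}
We may assume that $\eps\le\frac17$. The set $Z$ is not a point, so we can scale it to have $\langle ZK^{n-1}\rangle=1$. Minkowski's first inequality then gives $|Z|\le|K|$. Let $\sigma$ be the multiple of the surface area measure of $K$ for which $\langle LK^{n-1}\rangle=\int h_L\,d\sigma$. Thus
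\[
\int u\,d\sigma=0,\qquad\int h_K\,d\sigma=\int h_Z\,d\sigma=1,\qquad\int h_Z(-u)\,d\sigma>n-\eps .
\]

\emph{An observation.} Given $u_0,\dots,u_n\in\R^n$ with sum $0$, put $\mu=\sum h_Z(u_j)$ and $\mu^-=\sum h_Z(-u_j)$. The affine functions $h_Z(u_j)-u_j\cdot x$ are nonnegative on $Z$ and add up to $\mu$. Hence each width $w_Z(u_j)=h_Z(u_j)+h_Z(-u_j)$ is at most $\mu$, and $\mu^-\le n\mu$.

Suppose that $\mu^->(n-\eta)\mu$ for some $\eta\le\frac12$. Then $\mu>0$. Let $\ell_j=(h_Z(u_j)-u_j\cdot x)/\mu$, and let $z_j\in Z$ maximize $\ell_j$. Writing $\ell_j(z_j)=1-r_j$, we have $r_j\ge0$ and $\sum r_j=n-\mu^-/\mu<\eta$. The matrix $P=(\ell_i(z_j))$ is nonnegative with column sums $1$. So the non-diagonal terms in the expansion of $\det P$ have total absolute value at most $1-\prod P_{jj}$, and
\[
\det P\ge2\prod_j(1-r_j)-1>1-2\eta\ge0 .
\]
It follows that the $\ell_j$ are the barycentric coordinates of the simplex
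$S=\{x:u_j\cdot x\le h_Z(u_j)\text{ for all }j\}\supset Z$, and that $|Z|\ge(1-2\eta)|S|$.

\emph{A simplex around $Z$.} Let $g(u)=h_Z(-u)-(n-\eps)h_Z(u)$. The point $(0,\int g\,d\sigma)\in\R^{n+1}$ lies in the convex cone generated by the graph of $g$, and its last coordinate is positive. By Carath\'eodory's theorem there are $u_0,\dots,u_n$ with $\sum u_j=0$ and $\sum g(u_j)>0$. The observation, with $\eta=\eps$, gives a simplex $S\supset Z$ with vertices $s_j$, and points $z_j\in Z\cap((1-r_j)s_j+r_jS)$ with $\sum r_j<\eps$. In particular, $w_Z\ge(1-\eps)w_S$.

\emph{A simplex around $K$.} Partition the sphere into Borel sets $U_0,\dots,U_n$ such that $h_S(-u)=-u\cdot s_j$ on $U_j$, and put $u_j'=\int_{U_j}u\,d\sigma$. Then $\sum u_j'=0$, and sublinearity gives
\[
\sum h_K(u_j')\le1,\qquad\mu:=\sum h_Z(u_j')\le1 .
\]
Thus $w_S(u_j')\le w_Z(u_j')/(1-\eps)\le\frac76$. Since $-\sum u_j'\cdot s_j=\int h_S(-u)\,d\sigma>n-\eps$, we get
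\[
\sum h_Z(-u_j')\ge-\sum u_j'\cdot z_j\ge-\sum u_j'\cdot s_j-\sum r_jw_S(u_j')>n-\eta,\qquad\eta:=\tfrac{13}6\eps .
\]
So the observation applies to the $u_j'$. It shows that $\mu>1-\eta/n$, and that $S'=\{x:u_j'\cdot x\le h_Z(u_j')\text{ for all }j\}$ is a simplex with $|Z|\ge(1-2\eta)|S'|$. The simplex $S''=\{x:u_j'\cdot x\le h_K(u_j')\text{ for all }j\}$ contains $K$ and is homothetic to $S'$, with ratio $\sum h_K(u_j')/\mu\le1/\mu$. Therefore
\[
|K|\ge|Z|\ge(1-2\eta)\mu^n|S''|\ge(1-3\eta)|S''|\ge(1-7\eps)|S''| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}(i)]
Let $n(1-F(1))<\eps<n$, and choose a composition $c=(1,c_1,\dots,c_q)$ with $n\rho_c(K)>n-\eps$. Define
\[
\phi(L)=\Big\langle(\Delta_qL)^{n-1}\prod_{i=1}^q(\imath_iK)^{n-c_i}\Big\rangle .
\]
By the definition of $\rho_c$ and by \eqref{eq:KM},
\[
\phi(-K)=n\rho_c(K)\binom{n-1}{c_1,\dots,c_q}>(n-\eps)\phi(K).
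\]
Theorem \ref{thm:mcm} gives $\phi(L)=\langle ZL^{n-1}\rangle$ for some $Z$, and then $\phi(-K)=\langle(-Z)K^{n-1}\rangle$. By Proposition \ref{prop:Z}, $v(K)\le7\eps$. Hence $v(K)\le7n(1-F(1))$; this is trivial if $F(1)=0$. By Lemma \ref{lem:one},
\begin{equation}\label{eq:kappa}
v(K)\le28n^2\,\frac{3+\log_2\kappa}\kappa\,\delta .
\end{equation}
For $\kappa\ge2$ the right-hand side is at most $56n^2\delta$. For $\kappa=1$ we have $F(1)\ge1-\delta$ directly, and so $v(K)\le7n\delta$.
\end{proof}

\begin{proof}[Proof of the estimate in Corollary \ref{cor:RS}]
Let $\mathbb P(X=k)=\binom nk^2/\binom{2n}n$. The hypothesis says that $\E\rho_{(X,n-X)}(K)\ge1-\eps$. The variable $X$ has mean $n/2$ and variance $n^2/(8n-4)$. So $\mathbb P(n/4\le X\le3n/4)\ge\frac12$, by Chebyshev's inequality for $n\ge5$ and by inspection for $n\le4$. Hence $\rho_{(k,n-k)}(K)\ge1-2\eps$ for some $k$ in this range, and \eqref{eq:kappa} applies with $n/4\le\kappa\le n/2$.
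\end{proof}

\section{Proof of the Banach--Mazur estimate}\label{sec:BM}

From now on all $b_l\ge1$ and $\rho_b(K)\ge1-\delta$, and $T$ is a simplex of least volume containing $K$, normalized by $|T|=1$. We use barycentric coordinates, so that
\[
T=\conv(e_0,\dots,e_n)=\Big\{x\in\R_+^{n+1}:\sum x_i=1\Big\}.
\]
For $0\le \theta<1/(n+1)$, the set $T_\theta=\{x\in T:\min_ix_i\ge\theta\}$ is a translate of $(1-(n+1)\theta)T$.

Given a vertex $e_j$ and $\tau=(\tau_i)_{i\ne j}\in(0,1]^n$, let $C^\tau$, $B^\tau$ and $T^\tau$ be the parts of $T$ on which $\sum_{i\ne j}x_i/\tau_i$ is $\le1$, $=1$ and $\ge1$, respectively. Thus $C^\tau$ is a cap at $e_j$ with base $B^\tau$. Set aside one smallest entry $\tau_r$, and define
\[
\Lambda(\tau)=\tau_r\cdot\E\prod_{i\in A}\tau_i ,
\]
where $A$ is a uniformly random $(m-1)$-subset of the other $n-1$ indices. By the inequalities between the means,
\begin{equation}\label{eq:HM}
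\Lambda(\tau)\ge\tau_r\Big(\frac1{n-1}\sum_{i\ne j,r}\frac1{\tau_i}\Big)^{1-m}.
\end{equation}

\begin{lem}\label{lem:cap}
Let $a_l=m$, and let $\psi_l(L)=W_b(T,\dots,L,\dots,T)$, with $L$ in place $l$. Then
\[
\psi_l(C^\tau)-\psi_l(B^\tau)=1-\psi_l(T^\tau)=\frac mn\Lambda(\tau).
\]
Moreover, if $K\subset T^\tau$, then $\Lambda(\tau)\le57n^3\delta$.
\end{lem}

\begin{proof}
Take $e_r$ as the origin and $(x_i)_{i\ne r}$ as coordinates. Then $T$ is the standard simplex, and $T^\tau$ is cut out of it by
\[
\frac{x_j}{\tau_r}+\sum_{i\ne j,r}\Big(\frac1{\tau_r}-\frac1{\tau_i}\Big)x_i\le\frac1{\tau_r}-1 .
\]
The coefficients are nonnegative, so $T^\tau$ is anti-blocking. By Lemma \ref{lem:anti}, $\psi_l(T)=1$, and $\psi_l(T^\tau)$ is the average relative volume of $T^\tau$ in the $m$-dimensional faces of $T$ through $e_r$. Such a face contains $e_j$ with probability $m/n$. If it does, it loses the fraction $\prod\tau_i$ of its volume, the product being over its vertices other than $e_j$. Otherwise it loses nothing. Together with \eqref{eq:val}, this proves the identities.

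If $K\subset T^\tau$, then $\psi_l(T^\tau)\ge W_b(K)\ge(1-\delta)|K|^p$. By Theorem \ref{thm:explicit}(i) and $p\le m$,
\[
\tfrac mn\Lambda(\tau)\le\delta+p\,v(K)\le57mn^2\delta .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:missing}
If $x\in T\setminus K$, there are $j$ and $\tau\in(0,1]^n$ such that $K\subset T^\tau$, $\tau_i\ge x_i$ for $i\ne j$, and $\sum_{i\ne j}x_i/\tau_i<2$. Consequently, if $x_{(0)}\ge\dots\ge x_{(n)}$ are the ordered coordinates of $x$, then
\begin{equation}\label{eq:missing}
x_{(1)}\cdots x_{(m-1)}\cdot x_{(n)}\le57n^3\binom{n-1}{m-1}\delta .
\end{equation}
\end{lem}

\begin{proof}
Choose an affine function $f$ with $f\ge0$ on $K$ and $f(x)<0$. Scale it so that $\min_Tf=f(e_j)=-1$, and put $1/\tau_i=\max(1,1+f(e_i))$. For $y\in T$ we have
\[
1+f(y)=\sum_{i\ne j}(1+f(e_i))\,y_i\le\sum_{i\ne j}y_i/\tau_i,
\]
so $K\subset T^\tau$. At $y=x$ the middle sum has nonnegative terms and is less than $1$. This gives $x_i/\tau_i\le1$ and $\sum x_i/\tau_i<2$. For \eqref{eq:missing}, keep only the largest term in the average defining $\Lambda(\tau)$, and use Lemma \ref{lem:cap}.
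\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}(ii)]
If $\delta=0$, then $K=T$ by part (i). Let $\delta>0$ and $\theta=3\gamma/(n+1)$, and suppose that there is a point $x\in T_\theta\setminus K$. Lemma \ref{lem:missing} provides $\tau$ with
\[
\min_i\tau_i\ge\theta>\frac\gamma n,\qquad\frac1n\sum_i\frac1{\tau_i}<\frac2{n\theta}\le\frac1\gamma .
\]
By \eqref{eq:HM}, $\Lambda(\tau)\ge\gamma^m/n=60n^3\delta$, which contradicts Lemma \ref{lem:cap}. Hence $T_\theta\subset K$. Finally, $(1-3\gamma)^{-1}\le1+6\gamma$ for $\gamma\le\frac16$.
\end{proof}

\section{The sharp constant in the Banach--Mazur estimate}\label{sec:sharpBM}

In this section we prove Theorem \ref{thm:sharp}(i), so $m\ge2$. The constants implied by $O(\cdot)$ depend only on $n$.

\subsection*{The lower bound}
Let $K_t=\{x\in T:x_1\le1-t\}$, which is anti-blocking with respect to $e_0$. Then $|K_t|=1-t^n$, and Lemma \ref{lem:anti} gives
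\[
\rho_b(K_t)=(1-t^n)^{-p}\sum_l\frac{b_l}n\prod_{j\ne l}(1-t^{a_j})=1-\frac{\nu m}nt^m+O(t^{m+1}).
\]
It therefore suffices to show that $d(K_t)\ge1+t$.

Let $S\subset K_t\subset S'=x+dS$. Let $\ell_i$ be the barycentric coordinates of $S'$, and put $\alpha_i=\min(\ell_i(e_0),\ell_i(e_2))$ and $\alpha=\sum\alpha_i$. Then
\[
e_0-e_2\in(1-\alpha)(S'-S')\subset(1-\alpha)d\,(T-T),
\]
so $\alpha d\le d-1$. Since $(1-t)e_1+te_j\in K_t$ for $j\ne1$, we have $\ell_i(e_1)\ge-t\alpha_i/(1-t)$. Thus $T$ lies in a translate of $(1+\frac{t\alpha}{1-t})dS$. The coordinate $x_1$ varies by $1$ on $T$ and by at most $1-t$ on $S$. Hence $1\le(1-t+t\alpha)d\le d-t$.

\subsection*{The upper bound}
Let $\delta>0$ be small, and put
\[
t=\delta^{1/m},\qquad\eps=t^{1/n^3},\qquad\theta=\eps^{m+2}t .
\]
We shall prove that $d(K)\le1+(n/(\nu m))^{1/m}t+O(\eps t)$. By Theorem \ref{thm:explicit}(ii), $K$ contains a translate of $(1-O(t))T$.

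\smallskip
\emph{Step 1: from the distance to caps.} Define
\[
\beta=\min_{z^0,\dots,z^n\in K}\ \sum_i\max_{j\ne i}z^j_i=O(t).
\]
For a minimizing choice, the matrix with columns $z^j$ is $I+Q$ with $Q=O(t)$, and its inverse is $I-Q+O(t^2)$. So the $i$-th barycentric coordinate of the simplex $\conv(z^0,\dots,z^n)\subset K$ is at least $-\max_{j\ne i}z^j_i-O(t^2)$ on $T$. Therefore
\begin{equation}\label{eq:beta}
d(K)\le1+\beta+O(t^2).
\end{equation}
By the minimax theorem there are numbers $y_{ij}\ge0$, $i\ne j$, such that $\sum_{j\ne i}y_{ij}=1$ for each $i$ and
\[
\beta=\sum_j\beta_j,\qquad\text{where}\quad\beta_j=\min_{x\in K}\sum_{i\ne j}y_{ij}x_i .
\]
Let $J=\{j:\beta_j\ge\eps t\}$. For $j\in J$, define $\tau^j$ by $\tau^j_i=\beta_j/(y_{ij}+\eps)$, $i\neq j$. Then $K\subset T^{\tau^j}$ and $\eps t/2\le\tau_i^j\le O(t/\eps)$. In particular, the caps $C_j=C^{\tau^j}$ are pairwise disjoint. Denote their bases by $B_j$.

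\smallskip
\emph{Step 2: filling the corners adds little volume.} Let $K'=\conv(K\cup T_\theta)$. By \eqref{eq:missing}, every $x\in T_{\theta/2}\setminus K$ has $x_{(1)}=O(t^m\theta^{1-m})$; here we use $m\ge2$. So $T_{\theta/2}\setminus K$ is covered by the disjoint closed sets $\{x_j\ge1-R\}$, $0\le j\le n$, where $R=O(t\eps^{-(m+2)(m-1)})$ is small.

A point $z\in K'\setminus K$ lies on a segment joining some $y\in T_\theta$ to a point of $K$, and $[y,z]$ misses $K$. The half of $[y,z]$ nearest to $y$ lies in $T_{\theta/2}\setminus K$, hence in a single set $\{x_j\ge1-R\}$. It follows that $z_j\ge1-2R$. Since $n(m+2)(m-1)\le n^3-1$ and $m\le n-1$,
\[
|K'|-|K|\le(n+1)(2R)^n=O(\eps t^{n-1})=O(\eps t^m).
\]
Godbersen's inequality for $K'$ now gives
\begin{equation}\label{eq:gainup}
W_b(K')-W_b(K)\le|K'|^p-(1-\delta)|K|^p\le(1+O(\eps))\,t^m .
\end{equation}

\smallskip
\emph{Step 3: filling the corners increases the mixed volume.} Put $\phi_l(L)=W_b(K',\dots,K',L,K,\dots,K)$, with $L$ in place $l$. Then
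\[
W_b(K')-W_b(K)=\sum_l\big(\phi_l(K')-\phi_l(K)\big),
\]
and all terms are nonnegative. Fix $l$ with $a_l=m$. We have $K\subset K'\cap\bigcap_{j\in J}T^{\tau^j}$. Removing the disjoint caps from $K'$ one at a time and using \eqref{eq:val}, we obtain
\[
\phi_l(K')-\phi_l(K)\ge\sum_{j\in J}\big(\phi_l(K'\cap C_j)-\phi_l(K'\cap B_j)\big).
\]
Now $(1-O(t))\psi_l\le\phi_l\le\psi_l$, and $t\le\eps^{m+1}$. The set $K'\cap C_j$ contains $T_\theta\cap C_j$, which is homothetic to $C_j$ with ratio $1-\theta\sum_i1/\tau_i^j=1-O(\eps^{m+1})$. Also $\psi_l(C_j)=O((t/\eps)^m)$. So by Lemma \ref{lem:cap}, the $j$-th summand is at least
\[
(1-O(\eps^{m+1}))\psi_l(C_j)-\psi_l(B_j)=\tfrac mn\Lambda(\tau^j)-O(\eps t^m).
\]
Summing over the $\nu$ admissible values of $l$ and comparing with \eqref{eq:gainup}, we find
\begin{equation}\label{eq:sumLambda}
\sum_{j\in J}\Lambda(\tau^j)\le(1+O(\eps))\frac n{\nu m}\,t^m .
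\end{equation}

\smallskip
\emph{Step 4: one cap is the worst case.} For each $j$, let $y_j^*$ be the largest of the $n$ numbers $y_{ij}$, and let $\bar y_j$ be the average of the other $n-1$. Put $g_j=(y_j^*+\eps)^{1/(m-1)}(\bar y_j+\eps)$. By \eqref{eq:HM}, $\Lambda(\tau^j)\ge\beta_j^m/g_j^{m-1}$, and H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_{j\in J}\beta_j\le\Big(\sum_{j\in J}\Lambda(\tau^j)\Big)^{1/m}\Big(\sum_{j=0}^n g_j\Big)^{(m-1)/m}.
\end{equation}
Let $Y=y^*_{j_0}=\max_jy_j^*$, so that $1/n\le Y\le1$. Since $\sum_{j\ne j_0}y_j^*\ge\sum_{j\ne j_0}y_{j_0j}=1$, we have
\[
\sum_j\bar y_j=\frac{n+1-\sum_jy_j^*}{n-1}\le1+\frac{1-Y}{n-1}.
\]
On the other hand, $Y^{1/(m-1)}\le1-\frac{1-Y}{m-1}\le1-\frac{1-Y}{n-1}$. Hence $\sum g_j\le1+O(\eps)$. The indices outside $J$ contribute $O(\eps t)$ to $\beta$. So \eqref{eq:sumLambda} and \eqref{eq:holder} yield $\beta\le(n/(\nu m))^{1/m}t+O(\eps t)$, and \eqref{eq:beta} completes the proof of Theorem \ref{thm:sharp}(i).\qed

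\section{The sharp constant in the volume estimate}\label{sec:sharpvol}

It remains to prove Theorem \ref{thm:sharp}(ii) and the last assertion of Corollary \ref{cor:RS}.

\subsection*{The lower bound}
For $0<\eta\le1/(n-1)$, let $q=(-\eta,\frac{1+\eta}n,\dots,\frac{1+\eta}n)$ and $Q_\eta=\conv(T\cup\{q\})$. This body is anti-blocking with respect to $e_0$, its proper coordinate sections are those of $T$, and $|Q_\eta|=1+\eta$. By Lemma \ref{lem:anti}, $\rho_b(Q_\eta)=(1+\eta)^{-p}$.

Let $S$ be a simplex of least volume containing $Q_\eta$, with barycentric coordinates $\ell_i$. The matrix $P=(\ell_i(e_j))$ is nonnegative with column sums $1$, and $|\det P|=1/|S|\ge(1+\eta)^{-n}$. So, after reordering the $\ell_i$, we have $P\to I$ as $\eta\to0$. Then $\det P=1-r+O(r^2)$, where $r=\sum_{i\ne j}P_{ij}$. The condition $\ell_0(q)\ge0$ gives $r\ge(n-o(1))\eta$, and therefore
\[
v(Q_\eta)\ge(n-1-o(1))\eta .
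\]
This proves the lower bound in Theorem \ref{thm:sharp}(ii). Since $Q_\eta$ satisfies the hypothesis of Corollary \ref{cor:RS} with $\eps=\eta$, it also completes the proof of that corollary.

\subsection*{A first variation}
Let $F_i=T\cap\{x_i=0\}$, and let $f_0,\dots,f_n:\R^{n+1}\to[0,\infty)$ be sublinear. For $1\le a\le n$, let $A_a(f_i)$ be the mean of $f_i$ over a uniformly random face of $F_i$ with $a$ vertices.

A uniform point of a simplex with $a+1$ vertices and centroid $c$ can be written as $c+\xi(y-c)$. Here $y$ is uniform in a uniformly random facet, and $\xi\in[0,1]$ is independent of $y$ with mean $a/(a+1)$. So the mean of a convex function $f$ over the simplex is at most $\frac1{a+1}f(c)+\frac a{a+1}\E f(y)$. By Jensen's inequality, this mean is also at least $f(c)$. It follows that $A_a(f_i)$ is nonincreasing in $a$. If $f_i$ vanishes at the centroid of $F_i$, we obtain in addition
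\begin{equation}\label{eq:HH}
A_a(f_i)\ge A_{n-1}(f_i)\ge\frac n{n-1}A_n(f_i),\qquad1\le a\le n-1 .
\end{equation}

\begin{lem}\label{lem:variation}
Let $L_\eta=\{x\in T:x_i\ge\eta f_i(x)\text{ for all }i\}$. As $\eta\to0^+$,
\[
W_b(L_\eta)=1-\eta\sum_{i=0}^n\sum_{l=0}^pa_lA_{a_l}(f_i)+o(\eta).
\]
\end{lem}

\begin{proof}
Fix $t_0,\dots,t_p>0$. We compute the first variation of the volume in \eqref{eq:gen}. The target space of $\pi$ consists of the classes, modulo common translations, of tuples $(x^0,\dots,x^p)$ with $x^l\in\R^{n+1}$ and $\sum_ix^l_i=t_l$. Subtracting the coordinatewise minimum from every $x^l$ gives a normal form $(\bar x^0,\dots,\bar x^p)$ of the class. The number $s=t_l-\sum_i\bar x^l_i$ is independent of $l$, and the class lies in $\pi(\prod t_lT)$ if and only if $s\ge0$.

Outside a null set, the sets $I_l=\{i:\bar x_i^l=0\}$ partition $\{0,\dots,n\}$. For $s<\min t_l$, write $\bar x^l=(t_l-s)y^l$, with $y^l$ in the face $\conv(e_i:i\notin I_l)$. For a fixed partition, the passage to the normal form is affine, and its linear part is a bijection of the integer lattices. So the volume element is
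\[
\prod_l\frac{(t_l-s)^{n-\#I_l}}{(n-\#I_l)!}\;ds\,dy^0\cdots dy^p,
\]
where the $dy^l$ are uniform probability measures.

The class lies in $\pi(\prod t_lL_\eta)$ if and only if there is $z\in\R_+^{n+1}$ with $\sum z_i=s$ and
\[
\bar x_i^l+z_i\ge\eta f_i(\bar x^l+z)\qquad\text{for all }i,l .
\]
Taking $z_i=s/(n+1)$ shows that this holds whenever $s\ge C\eta$, for a constant $C$. Now let $s=\sigma\eta$, with $\sigma$ fixed and with each $y^l$ fixed in the relative interior of its face. As $\eta\to0$, only the conditions with $i\in I_l$ matter. They can eventually be satisfied if $\sigma>\sigma^*$, and they cannot if $\sigma<\sigma^*$, where $\sigma^*=\sum_l\sum_{i\in I_l}t_lf_i(y^l)$. By bounded convergence, the volume lost in passing from $T$ to $L_\eta$ is
\[
\eta\sum_{(I_0,\dots,I_p)}\ \prod_j\frac{t_j^{n-\#I_j}}{(n-\#I_j)!}\ \sum_l\sum_{i\in I_l}t_l\int f_i\,dy^l+o(\eta),
\]
where the partitions with an $I_l$ equal to $\{0,\dots,n\}$ are omitted.

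The volumes are polynomials in $t_0,\dots,t_p$ of fixed degree, so we may compare coefficients. For given $l$ and $i$, the monomial $\prod_j t_j^{a_j}/a_j!$ comes from the $\binom nb$ partitions with $i\in I_l$, $\#I_l=b_l+1$ and $\#I_j=b_j$ for $j\ne l$. Their total contribution is $\binom nba_lA_{a_l}(f_i)$.
\end{proof}

\subsection*{The upper bound}
Consider a sequence of bodies $K$ with $\rho_b(K)\ge1-\delta$ and $0<\delta\to0$, each normalized as in \S\ref{sec:BM}. We omit the index and pass to subsequences freely. By Theorem \ref{thm:explicit}(i), we may assume that $v(K)/\delta\to\lambda<\infty$. We must show that $\lambda\le(n-1)/p$.

On the cone $\R_+F_i$, define the convex, positively homogeneous function
\[
g_i(y)=\inf\{s\ge0:y+se_i\in\R_+K\}\in[0,\infty].
\]
The part of $T$ where $x_i$ is the smallest coordinate is parametrized by
\[
x=\frac{y+se_i}{1+s},\qquad y\in F_i,\quad0\le s\le\min_{j\ne i}y_j .
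\]
Its normalized volume element is $n(1+s)^{-n-1}ds\,dy$, where $dy$ is the uniform probability measure on $F_i$. If such a point $x$ lies outside $K$, then \eqref{eq:missing} and $m\le n-1$ give
\[
s\le\frac{C\delta}{y_{(1)}\cdots y_{(n-2)}}\le C\delta\prod_{j\ne i}y_j^{-(n-2)/(n-1)},
\]
with $C=C(n)$. The last product is integrable over $F_i$ and locally bounded in its relative interior. Hence we may assume that $g_i/\delta$ converges there, locally uniformly, to a convex function $h_i\ge0$. By dominated convergence,
\begin{equation}\label{eq:lambda}
\lambda=n\sum_i\int_{F_i}h_i\,dy .
\end{equation}
By Theorem \ref{thm:klee}, $h_i$ vanishes at the centroid of $F_i$.

Fix $\zeta>0$ and finitely many points in the relative interior of each $F_i$. At each of these points take a linear function $\ell$, not depending on $x_i$, which supports $g_i/\delta$. Then $x_i\ge\delta\ell(x)$ on $K$. Along a subsequence, these functions converge to linear functions $\ell_{i,r}$ supporting $h_i$ at the chosen points. Put
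\[
f_i(x)=\max\Big(0,\ \max_r\ell_{i,r}(x)-\zeta\sum_jx_j\Big).
\]
Then $f_i$ is sublinear, it vanishes at the centroid of $F_i$, and eventually $K\subset L_\delta$. Thus $(1-\delta)(1-v(K))^p\le W_b(K)\le W_b(L_\delta)$. Lemma \ref{lem:variation}, \eqref{eq:HH} and $\sum_la_l=pn$ now give
\[
1+p\lambda\ge\sum_{i,l}a_lA_{a_l}(f_i)\ge\frac{pn}{n-1}\cdot n\sum_i\int_{F_i}f_i\,dy .
\]
Let the chosen points exhaust a dense subset, and let $\zeta\to0$. Then $f_i\to h_i$ pointwise in the relative interior of $F_i$, so Fatou's lemma and \eqref{eq:lambda} give $1+p\lambda\ge\frac{pn}{n-1}\lambda$. This means that $\lambda\le(n-1)/p$, and Theorem \ref{thm:sharp} is proved.\qed

\end{document}
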